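\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Sc}{\mathsf{s}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{On the smallest affinizations of representations of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chari's minimal affinizations are defined by an ordering of lexicographic nature. We compare them with the affinizations of least dimension. We prove that the least dimension is attained by a minimal affinization for every highest weight if and only if the Lie algebra is of type $A_n$ or $B_2$. In every other type we construct explicit smaller affinizations. In type $B_n$ we compute the least dimension for all highest weights. If the spin coordinate is zero or odd, every affinization contains the minimal one. Otherwise the answer is given by atypical characters of $sl(2n|1)$.
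\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\g$ is a complex simple Lie algebra and $q\in\CC^*$ has infinite order.

Outside type $A$, a simple $\U_q(\g)$-module $V(\lambda)$ does not usually extend to the quantum loop algebra $\U_q(\Lo\g)$. To obtain an $R$-matrix with spectral parameter, or a multiplet of an affine Toda field theory, one enlarges it to an affinization, that is, to a simple finite dimensional $\U_q(\Lo\g)$-module of highest weight $\lambda$. There are many affinizations, and the basic question is how small one can be.

Chari \cite{C1} approached this question through a partial ordering, which compares multiplicities starting from the top weight. Its minimal elements are the minimal affinizations. They were classified in \cite{C1,CP1,CP2}, apart from some weights in types $D$ and $E$ (see \cite{MP}), and they have become the standard replacement for evaluation modules. Hernandez \cite{H1} proved that they are special in types $A$, $B$, $G$. Mukhin and Young \cite{MY} gave a path formula for a larger class of modules in type $B$. Classical limits were studied by Moura \cite{M} and Naoi \cite{N}.

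To our knowledge, it has not been determined whether minimal affinizations really have the least dimension. We settle this for all simple Lie algebras: \emph{it holds for every $\lambda$ exactly in types $A_n$ and $B_2$} (Theorem \ref{main}). For instance, in type $B_3$ the minimal affinization of $V(4\omega_2+2\omega_3)$ has dimension $48888$, while another affinization has dimension $48006$. In type $C_n$ the ratio of the two dimensions can exceed $(n^2-1)/12$.

So the problem of the least dimension is distinct from the classification of minimal affinizations. We solve it in type $B_n$ for every $\lambda$ (Theorem \ref{typeb}). The lower bounds obtained there hold for each weight multiplicity.

The smaller affinizations come from the following observation. A long $q$-string of Drinfeld roots has two ends. A minimal affinization attaches all the roots of a neighbouring node to the same end, but it can be cheaper to use both. The upper bound which expresses this relies on the special property of \cite{H1}. The lower bounds use the map from a classical limit to a tensor product of classical limits, a method of \cite{CM,M,N}.

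In type $B_n$ we let $q$ tend to $\sqrt{-1}$, and the Lie superalgebra $sl(2n|1)$ appears. The relation between the quantum algebras of types $B_n^{(1)}$ and $sl(1|2n)^{(2)}$ is due to Zhang and Xu--Zhang \cite{Z,XZ}. Characters of $gl(2n|1)$ are implicit in the tableaux of \cite{KOS}, and Tsuboi \cite{T} expresses characters of Kirillov--Reshetikhin modules through them. Here we apply the limit to an arbitrary simple module.

Section \ref{back} collects the known results that we use. The theorems are stated in Section \ref{res}. Section \ref{prel} contains general dimension estimates, and Section \ref{proofs} proves the theorems type by type. Section \ref{last} gives consequences and describes what remains open.

\section{Background}\label{back}

\subsection{Notation}
We use the presentation of $\U_q(\Lo\g)$ in \cite[Section 2]{H1}. The generators are $x_{i,r}^\pm$, $h_{i,r}$, $k_i^{\pm1}$ for $i\in I=\{1,\dots,n\}$, the symmetrized Cartan matrix is $(B_{il})=(r_iC_{il})$, and $q_i=q^{r_i}$. The fundamental weights are $\omega_i$, and we write $\lambda=\sum\lambda_i\omega_i$. We denote by $[\beta]_i$ the coefficient of the simple root $\alpha_i$ in $\beta$. The Chevalley raising generators of $\g$ are $e_i$, and $f_\alpha$ is a root vector of weight $-\alpha$.

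The ordinary character is $\chi$ and the $q$-character \cite{FR} is $\chi_q$. Inequalities between characters are coefficientwise.

\subsection{Simple modules}
The simple finite dimensional modules of type $1$ are the $L(m)$, where $m$ is a dominant monomial in the variables $Y_{i,a}$. A highest weight vector is always denoted by $v$. We call $s$ the \emph{position} of $Y_{i,q^s}$. A factorization $m=m_1\cdots m_r$ is \emph{ordered} if no position in $m_t$ exceeds a position in $m_{t'}$ for $t<t'$. We write $W^{(i)}_N$ for a Kirillov--Reshetikhin module of highest weight $N\omega_i$, and $V_i=W_1^{(i)}$.

We use the following facts.

\begin{enumerate}
\item[(F1)] If $m=m_1\cdots m_r$ is ordered, then $v\otimes\dots\otimes v$ generates a copy of $L(m)$ in $L(m_1)\otimes\dots\otimes L(m_r)$. A tensor product of two simple modules is simple for all but finitely many relative shifts of the spectral parameter \cite{C2,Kas}.
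\item[(F2)] In $V\otimes L(m)$ we have $x^+_{i,r}(w\otimes v)=(x^+_{i,r}w)\otimes v$. If $w$ has $l$-weight $m'$, then $w\otimes v$ has $l$-weight $m'm$ \cite[Section 2]{H3}.
\item[(F3)] $\chi(L(m))$ is unchanged under $Y_{i,a}\mapsto Y_{i,ba}$ and under $Y_{i,a}\mapsto Y_{i,a^{-1}}$ \cite[Proposition 4.16]{H1}.
\item[(F4)] If $m$ is a monomial in the $Y_{i,q^s}$, $s\in\ZZ$, then $\chi(L(m))$ depends on the nodes and positions but not on $q$. Indeed, it is the character of the corresponding simple Yangian module \cite{GT}.
\end{enumerate}

\subsection{Classical limits}
Let $m$ be as in (F4). We may take $q$ transcendental and specialize the integral form generated by $v$ at $q=1$ \cite{CP3,M}. Let $z$ be the loop variable minus $1$. We obtain a $\g[z]$-module $\ov L(m)=U(\n^-[z])v$ with character $\chi(L(m))$ and with $\n^+[z]v=0$.

Given two such cyclic modules, let $A*B\subset A\otimes B$ be the submodule generated by $v\otimes v$. For an ordered factorization, the embedding (F1) specializes to a surjection
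\begin{equation}\label{cartan}
\ov L(m)\twoheadrightarrow \ov L(m_1)*\dots*\ov L(m_r).
\end{equation}

In $\ov W^{(i)}_N$ the vector $v$ is killed by $f_{\alpha_i}z\CC[z]$ and by $f_{\alpha_l}\CC[z]$ for $l\neq i$. Hence it is killed by the Lie algebra
$$\kk_i=\bigoplus_{\alpha>0}f_\alpha\, z^{[\alpha]_i}\CC[z].$$

In type $B_n$ we need the following result.

\begin{thm}\cite[Theorem 1.1]{N}\label{naoi}
In type $B_n$, the classical limit of the minimal affinization of $V(\lambda)$ is
$\ov V_1^{*\lambda_1}*\dots*\ov V_{n-1}^{*\lambda_{n-1}}*\ov W^{(n)}_{\lambda_n}$.
\end{thm}

In \cite{N} this is written as a $*$-product of Demazure modules $D(\xi)$. The form above follows by applying that statement to each factor, since $D(\xi)^{*k}=D(k\xi)$.

\subsection{The Lie superalgebra $sl(2n|1)$}\label{super}
Put $\s=sl(2n|1)$ and $\ov a=2n+1-a$. We use the simple roots $\alpha'_1,\dots,\alpha'_{2n}$ given by the consecutive differences of
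$$\varepsilon_1,\dots,\varepsilon_n,\ \delta,\ \varepsilon_{n+1},\dots,\varepsilon_{2n},$$
where these vectors are orthogonal and $(\varepsilon_a,\varepsilon_a)=1=-(\delta,\delta)$. The generators $\mathsf e_a,\mathsf f_a,\mathsf h_a$ satisfy $[\mathsf e_a,\mathsf f_b]=\delta_{ab}\mathsf h_a$ and $\alpha'_b(\mathsf h_a)=(\alpha'_a,\alpha'_b)$. The odd simple roots are $\alpha'_n$ and $\alpha'_{\ov n}$, and $(\alpha'_n,\alpha'_{\ov n})=1$.

The positive odd roots are $\beta_a=\varepsilon_a-\delta$ for $a\le n$ and $\beta_a=\delta-\varepsilon_a$ for $a>n$. Let $\eta_a=\pm\varepsilon_a$ be the restriction of $\beta_a$ to $sl_{2n}$, and put $\eta_J=\sum_{a\in J}\eta_a$. Weights of $sl_{2n}$ are elements of $\ZZ^{2n}/\ZZ(1,\dots,1)$, and the fundamental ones are denoted by $\varpi_a$.

We restrict characters to the span of the $\mathsf h_i+\mathsf h_{\ov i}$. We identify this span with the Cartan subalgebra of type $B_n$, in such a way that $\alpha'_i$ and $\alpha'_{\ov i}$ both restrict to $\alpha_i$. A weight $\gamma$ of $sl_{2n}$ then restricts to $\gamma^\flat$, where
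$$\varpi_i^\flat=\varpi_{2n-i}^\flat=\omega_i\quad(i<n),\qquad \varpi_n^\flat=2\omega_n.$$
For $\gamma$ dominant, the simple character restricts to the Schur function
$$\Sc_\gamma=s_\gamma(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1}),$$
whose highest weight is $\gamma^\flat$. We set $\Sc_\gamma=0$ if $\gamma$ is not dominant. The spin character $S=\prod_i(x_i^{1/2}+x_i^{-1/2})$ satisfies $S^2=\chi(\bigwedge\CC^{2n})$.

For $\Gamma$ dominant with $\Gamma_n>\Gamma_{n+1}$, and for $1\le p\le 2n$, put
\begin{equation}\label{chigp}
\chi_\Gamma=\sum_{J\subset\{1,\dots,2n\}}\Sc_{\Gamma-\eta_J},\qquad
\chi_{\Gamma,p}=\sum_{J\not\ni p}\Sc_{\Gamma-\eta_J}.
\end{equation}
Weyl's formula gives $\chi_\Gamma=S^2\,\Sc_{\Gamma-\varpi_n}$.

\begin{prop}\cite{Kac,BL,VHKT,G}\label{bl}
Let $V_\s(\Lambda)$ be a finite dimensional simple $\s$-module. Suppose that the restriction $\Gamma$ of its highest weight $\Lambda$ to $sl_{2n}$ satisfies $\Gamma_n>\Gamma_{n+1}$.

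(1) If $(\Lambda+\rho,\beta_p)\ne0$ for all $p$, its restricted character is $\chi_\Gamma$.

(2) If $(\Lambda+\rho,\beta_p)=0$, its restricted character is $\chi_{\Gamma,p}$. If moreover $\Gamma-\eta_p$ is dominant, then $V_\s(\Lambda-\beta_p)$ has restricted character $\chi_\Gamma-\chi_{\Gamma,p}$.
\end{prop}

These are the formulas of Kac and of Bernstein--Leites, together with the fact that an atypical Kac module of $\s$ has length two. They are usually stated with $\delta$ in first or last place. Since $\Gamma_n>\Gamma_{n+1}$, at most one $\beta_p$ is orthogonal to $\Lambda+\rho$. So $\delta$ can be moved to one end by odd reflections in other roots, and these preserve the formulas.

\section{Smallest affinizations and main results}\label{res}

\subsection{Definitions}
An affinization of $V(\lambda)$ is a module $L(m)$ of highest weight $\lambda$. Let $m_\mu(L)$ be the multiplicity of $V(\mu)$ in $L$. Chari's ordering \cite{C1} declares $L\le L'$ if, whenever $m_\mu(L)>m_\mu(L')$, there is $\mu'>\mu$ with $m_{\mu'}(L)<m_{\mu'}(L')$. Its minimal elements are the minimal affinizations.

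\begin{defi}
An affinization of $V(\lambda)$ is smallest if no affinization of $V(\lambda)$ has a smaller dimension.
\end{defi}

\subsection{Classification of minimal affinizations}\label{class}
Let $s_{ij}=s_{ji}$ be the positive integer for which $L(Y_{i,1}Y_{j,q^{s_{ij}}})$ is a minimal affinization. We have $s_{ii}=2r_i$. In simply-laced types $s_{ij}=2+\operatorname{dist}(i,j)$. If $i$ is long and adjacent to a short node $p$, then $s_{ip}=2r_i+1$. In type $B_n$, for $i,j<n$, we have $s_{ij}=4+2|i-j|$ and $s_{in}=2(n-i)+3$.

For a word $i_1\cdots i_r$ in $I$, let $[i_1\cdots i_r]$ be the monomial $\prod_tY_{i_t,q^{s_t}}$ with $s_{t+1}-s_t=s_{i_ti_{t+1}}$. It is defined up to a shift. Exponents in words denote repetition, so that $L[i^N]=W_N^{(i)}$. By (F3), reversing a word does not change the character.

If the Dynkin diagram is linear, the minimal affinizations are given by the monotone words (\cite{C1,CP1,CP2}; see \cite[Theorem 3.5]{H1}).

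In types $D$ and $E$, let $o$ be the trivalent node. We only need the case where the support of $\lambda$ consists of $o$ and its three neighbours. By \cite[Theorem 6.1]{CP2}, $L(m)$ is then minimal exactly when, for two of the three pairs of legs, the restriction of $m$ to the type $A$ subdiagram formed by $o$ and these legs gives a minimal affinization. Up to (F3) there are thus three minimal affinizations, indexed by the pairs $\{x,y\}$ of neighbours of $o$. In the one indexed by $\{x,y\}$, the string at the third neighbour precedes the string at $o$. The strings at $x$ and $y$ follow the string at $o$ and start at the same position.

\subsection{Main results}

\begin{thm}\label{main}
The following are equivalent.

(i) For every dominant $\lambda$, some minimal affinization of $V(\lambda)$ is smallest.

(ii) $\g$ is of type $A_n$ or $B_2$.
\end{thm}

In type $A$, (i) is clear from the evaluation morphism. Type $B_2$ is treated in Section \ref{btwo}. The other types are covered by the next statement.

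\begin{thm}\label{counter}
Each of the following modules has a strictly smaller dimension than every minimal affinization with the same highest weight.

(1) $L[p\,i^Np]$ for $N$ large. Here $\g$ is of type $B_n$ or $C_n$ ($n\ge3$), $F_4$ or $G_2$, and $p$, $i$ are the short and the long end of the multiple edge.

(2) $L[j\,i^ao^Nk^a]$ for $a$ large and $N$ large in terms of $a$. Here $\g$ is of type $D_n$ ($n\ge5$) or $E$, and $i,j,k$ are the neighbours of $o$, with $j$ a leaf and $i$ not a leaf.

(3) $L[4\,1^N2\,3]$ for $N$ large, in type $D_4$ with $o=2$.
\end{thm}

In type $B_n$, call $(\Gamma,p)$ \emph{admissible} for $\lambda$ if $\Gamma$ is dominant and
$$\Gamma^\flat=\lambda,\qquad 1\le p\le n,\qquad \Gamma_p>\Gamma_{p+1}.$$
There are finitely many admissible pairs.

\begin{thm}\label{typeb}
Let $\g$ be of type $B_n$.

(1) If $\lambda_n$ is zero or odd, every affinization of $V(\lambda)$ contains the minimal affinization as a $\U_q(\g)$-submodule.

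(2) Let $\lambda_n>0$ be even. Every affinization $L$ of $V(\lambda)$ satisfies $\chi(L)\ge\chi_{\Gamma,p}$ for some admissible $(\Gamma,p)$. Conversely, each such $\chi_{\Gamma,p}$ is the character of an affinization. The least dimension of an affinization of $V(\lambda)$ is
\begin{equation}\label{dimform}
2^{2n-1}\min_{(\Gamma,p)}\Big(\big(1+\tanh\tfrac{\partial_p}{2}\big)D\Big)(\Gamma-\varpi_n),
\end{equation}
where $D(\gamma)=\prod_{1\le a<b\le 2n}\frac{\gamma_a-\gamma_b+b-a}{b-a}$ and $\partial_p=\partial/\partial\gamma_p$.
\end{thm}

The affinization with character $\chi_{\Gamma,p}$ is given explicitly in \eqref{explicit}.

\section{Preliminary results}\label{prel}

For a node $i$, let $d_i(\mu)$ be the dimension of the simple $\g_{I-\{i\}}$-module whose highest weight is the restriction of $\mu$.

\subsection{Lower bounds}

\begin{lem}\label{lower}
Let $\kk\subset\n^-[z]$ be a subalgebra which kills $v\in A$. Then
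$$\dim (A*B)\ge\dim A\cdot\dim U(\kk)v,$$
where $U(\kk)v$ is taken in $B$.
\end{lem}

\begin{proof}
The module $A*B$ contains $v\otimes U(\kk)v$. Choose weight elements $y_l\in U(\n^-[z])$ such that the $y_lv$ form a basis of $A$. Then $y_l(v\otimes b)$ equals $y_lv\otimes b$ plus terms whose first factor has a higher weight. So these vectors are independent when $b$ runs over a basis of $U(\kk)v$.
\end{proof}

Note that $\kk_i$ contains the negative root vectors of $\g_{I-\{i\}}$. So a nonzero vector of weight $\mu$ in $U(\kk_i)v$, killed by the $e_l$ with $l\ne i$, generates a subspace of $U(\kk_i)v$ of dimension $d_i(\mu)$.

\begin{lem}\label{nonzero}
(1) Let $p$ be short and adjacent to a long node $i$, and let $\beta=\alpha_i+2\alpha_p$. In $\ov W_2^{(p)}$, the vector $(f_\beta z)v$ is nonzero and is killed by the $e_l$ with $l\neq i$.

(2) In types $D$ and $E$, let $x\ne y$ be neighbours of $o$, and put $\ov V_{xy}=\ov L(Y_{x,1}Y_{y,1})$. Let $\alpha$ be a positive root with all coefficients at most $1$. Then $(f_\alpha z)v\ne0$ in $\ov V_{xy}$ if and only if $[\alpha]_x=[\alpha]_y=1$.
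\end{lem}

\begin{proof}
(1) For the subdiagram $\{i,p\}$ we have $W_2^{(p)}=V(2\omega_p)\oplus V(2\omega_p-\beta)$, of dimension $10+1$ in type $B_2$ and $27+7$ in type $G_2$ \cite{HKOTY,H2}. So the weight space of weight $2\omega_p-\beta$ is not contained in $U(\n^-)v$. Among the $f_\alpha z^r$ with $\alpha\le\beta$ and $r\ge1$, only $f_\beta z$ lies outside $\kk_p$. Hence $(f_\beta z)v\neq0$. The last assertion holds because $[e_p,f_\beta z]\in\kk_p$.

(2) The vector $v$ is killed by $f_{\alpha_l}z^r$ unless $l\in\{x,y\}$ and $r=0$. Taking brackets, it is killed by $f_\alpha z^r$ for $r\ge[\alpha]_x+[\alpha]_y$. This gives one implication.

Put $\beta=\alpha_x+\alpha_o+\alpha_y$. For the subdiagram $\{x,o,y\}$ the module $L(Y_{x,1}Y_{y,1})$ is $V_x\otimes V_y$, of dimension $15+1$. As in (1), it follows that $(f_\beta z)v\ne0$. If $\alpha\ge\beta$, a product of the $e_l$ sends $(f_\alpha z)v$ to a nonzero multiple of $(f_\beta z)v$.
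\end{proof}

\subsection{Upper bounds}

\begin{lem}\label{upper}
Let $m^0\cdot Y\cdot m'$ be an ordered factorization, where $Y=Y_{i,q^s}$. Put
$$X=\{w\in L(m^0)\mid w\otimes v\in L(m^0Y)\},$$
where $L(m^0Y)\subset L(m^0)\otimes L(Y)$ as in (F1). Then
$$\dim L(m^0Ym')\le\dim X\cdot\dim L(Ym')+\dim L(m^0)\big(\dim L(Ym')-\dim L(m')\big).$$
\end{lem}

\begin{proof}
Put $V=L(m^0)$, $B=L(Ym')\subset L(Y)\otimes L(m')$ and $L=L(m^0Ym')$. Let $\pi:B\to L(m')$ take the coefficient of $v\in L(Y)$. In the classical limit $\pi$ commutes with $\n^-[z]$ and sends $v$ to $v$. So $\pi$ is surjective. By (F1),
$$L\subset(V\otimes B)\cap\big(L(m^0Y)\otimes L(m')\big).$$

Grade each highest weight module by the height of the highest weight minus the weight. Filter $L$ by the subspaces $L\cap(V^{\ge h}\otimes B)$, so that $\operatorname{gr}^hL\subset V^h\otimes B$. Let $y\in L\cap(V^{\ge h}\otimes B)$ have component $y_h\in V^h\otimes B$. The component of $y$ of total degree $h$ in the first two tensor factors is $(1\otimes\pi)y_h$, with $v$ inserted in the middle. As $L(m^0Y)$ is graded, we get $(1\otimes\pi)y_h\in X^h\otimes L(m')$. Therefore
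$$\dim\operatorname{gr}^hL\le\dim X^h\cdot\dim B+\dim V^h\cdot\dim\ker\pi.$$
Summing over $h$ gives the result.
\end{proof}

\begin{lem}\label{levi}
Let $m^0Y=[p^a\,i]$, in one of the following situations.

(a) $p$ is short and adjacent to the long node $i$, and $a=1$.

(b) $i=o$, $p$ is a neighbour of $o$, and $a\ge1$.

(c) $p\ne i$ are neighbours of $o$, $p$ is a leaf, and $a=1$.

\noindent Then $\dim X\le d_i(a\omega_p)$.
\end{lem}

\begin{proof}
Put $V=W^{(p)}_a$, and call $[\beta]_i$ the depth of the weight $a\omega_p-\beta$. The component $J$ of $I-\{i\}$ containing $p$ is of type $A$, and $p$ is one of its ends. So the part $V_0$ of depth $0$ has dimension $d_i(a\omega_p)$. We show that $X\subset V_0$.

First, the part of $V$ of depth at most $1$ lies in $V(a\omega_p)$. In case (a), $V=V(\omega_p)$ except in type $F_4$, where $V=V(\omega_3)\oplus V(\omega_4)$ and $[\omega_3-\omega_4]_2=2$ \cite{HKOTY,H2}. In cases (b) and (c), every root with $[\alpha]_p\ge2$ has $[\alpha]_i\geq2$, and the assertion follows from $\kk_pv=0$ in $\ov V$.

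Consequently the $\g_{I-\{i\}}$-constituents of the part of depth $1$ occur in $\n_1\otimes V_0$. Here $\n_1=\bigoplus_{[\alpha]_i=1}\CC f_\alpha$ is simple of highest weight $-\alpha_i$. Let $E$ be the simple $\g_J$-module of highest weight $\omega_p$. The $\g_J$-factor of $\n_1\otimes V_0$ is $S^{r_i}E\otimes E$ in case (a), $E\otimes S^aE$ in case (b), and $\bigwedge^2E\otimes E$ in case (c). By Pieri's rule there are two constituents. Their highest weights are $a\omega_p-\alpha_i$ and $a\omega_p-\beta$, where $\beta$ is the sum of the simple roots on the path from $p$ to $i$. The first is not a weight of $V$. The second has multiplicity one in $V$.

Suppose that $X\not\subset V_0$. By (F2), $X$ is stable under all the $x^+_{l,r}$. As $V$ is simple, a product of these operators sends any nonzero weight vector to a nonzero multiple of $v$. So $X$ contains a nonzero vector of depth $1$, and hence the vector $w$ of weight $a\omega_p-\beta$.

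The $l$-weight of $w$ is obtained from $m^0$ by lowering once at each node of the path, starting from the last variable of $m^0$. By the value of $s_{pi}$, its only negative factor is $Y^{-1}$. By (F2), the vector $w\otimes v\in L(m^0Y)$ therefore has a dominant $l$-weight.

This vector lies in the simple module generated by the highest weight vector over the subalgebra of the path \cite[Lemma 4.5]{H1}. That module is a minimal affinization of type $A$, $B_2$ or $G_2$. By \cite[Theorem 3.8]{H1}, its only dominant monomial is the highest one. This is a contradiction.
\end{proof}

\subsection{Long strings}
Fix a node $i$ and put $w_N=\dim W_N^{(i)}$. Since $\kk_i$ has finite codimension in $\n^-[z]$, the Poincar\'e--Birkhoff--Witt theorem shows that $w_N$ grows at most polynomially. We have $w_N\ge w_{N-1}$ by \eqref{cartan} and Lemma \ref{lower}. The $T$-system \cite{H2} gives $w_N^2\ge w_{N-1}w_{N+1}$. Hence $w_N/w_{N-1}$ decreases to $1$.

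\begin{cor}\label{asym}
Let $p,i,a$ be as in Lemma \ref{levi}.

(1) If $R$ is a word such that $\dim L[i^NR]\sim c\,w_N$, then
$$\limsup_{N\to\infty}\ \dim L[p^ai^NR]/w_N\le c\,d_i(a\omega_p).$$

(2) We have $\dim L[i^Np^a]=\dim L[p^ai^N]\sim d_i(a\omega_p)\,w_N$.
\end{cor}

\begin{proof}
Part (1) follows from Lemmas \ref{upper} and \ref{levi}, since $w_N-w_{N-1}=o(w_N)$. For (2), take $R$ empty, and use \eqref{cartan} and Lemma \ref{lower} with $\kk=\kk_i$ for the opposite inequality.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Non simply-laced types}
We prove Theorem \ref{counter}(1). By Corollary \ref{asym},
$$\limsup\ \dim L[p\,i^Np]/w_N\le d_i(\omega_p)^2.$$
The minimal affinization is $L[i^Np^2]$. Put $\beta=\alpha_i+2\alpha_p$, so that $f_\beta z\in\kk_i$. By \eqref{cartan} and Lemmas \ref{lower} and \ref{nonzero}(1),
$$\dim L[i^Np^2]/w_N\ge d_i(2\omega_p)+d_i(2\omega_p-\beta).$$
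These numbers are as follows.
$$
\begin{array}{c|cccc}
&B_n&C_n&F_4&G_2\\ \hline
d_i(\omega_p)^2&4&n^2&9&4\\
d_i(2\omega_p)&3&n(n+1)/2&6&3\\
d_i(2\omega_p-\beta)&n-1&n^2(n^2-1)/12&12&2
\end{array}
$$
In each column, with $n\ge3$, the first entry is less than the sum of the other two. \qed

\subsection{Types $D_n$ ($n\geq5$) and $E$}
We prove Theorem \ref{counter}(2). Let $\ell_i\ge2$ and $\ell_k\ge1$ be the numbers of nodes on the legs containing $i$ and $k$. Put
$$b_i(a)=\binom{a+\ell_i}{\ell_i},\qquad b_k(a)=\binom{a+\ell_k}{\ell_k},\qquad w_N=\dim W^{(o)}_N.$$
Corollary \ref{asym} and Lemma \ref{lower} give $\dim L[i^{a'}o^Nk^a]\sim b_i(a')b_k(a)w_N$ for all $a,a'\ge1$. We have $d_i(\omega_j)=\ell_k+3$. So Lemmas \ref{upper} and \ref{levi}(c) give
$$\limsup_{N\to\infty}\frac{\dim L[j\,i^ao^Nk^a]}{b_i(a)b_k(a)w_N}\le\ell_k+3+\dim V_j\Big(1-\frac{b_i(a-1)}{b_i(a)}\Big).$$
The right side tends to $\ell_k+3$ as $a\to\infty$. It is therefore enough to prove, for each of the three minimal affinizations $M$, that
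\begin{equation}\label{goal}
\dim M\ge(\ell_k+4-o(1))\,b_i(a)b_k(a)w_N\qquad(a\to\infty),
\end{equation}
uniformly in $N$.

\emph{The pair $\{j,k\}$.} By \eqref{cartan}, $\ov M$ surjects onto $A*\ov V_{jk}$, where $A=\ov W^{(o)}_N*\ov W^{(i)}_a*\ov W^{(k)}_{a-1}$. Lemma \ref{lower} gives $\dim A\ge w_Nb_i(a)b_k(a-1)$.

The subalgebra $\kk=\kk_o\cap\kk_i\cap\kk_k$ kills $v\in A$. It contains $f_{\alpha_j}$, and it contains $f_\alpha z$ for every root $\alpha$ with coefficients at most $1$. Exactly $\ell_k(\ell_i+1)$ of these roots have $[\alpha]_j=[\alpha]_k=1$. By Lemma \ref{nonzero}(2), in $\ov V_{jk}$ we have
$$\dim U(\kk)v\ge2+\ell_k(\ell_i+1)\ge\ell_k+4.$$
Lemma \ref{lower} gives \eqref{goal}.

\emph{The pair $\{i,j\}$.} The same argument gives the factor $2+\ell_i(\ell_k+1)$, which is at least $\ell_k+4$.

\emph{The pair $\{i,k\}$.} Here $\ov M$ surjects onto $\ov V_j*\ov W_N^{(o)}*\ov V_{ik}^{*a}$. Put $\beta=\alpha_i+\alpha_o+\alpha_k$, so that $f_\beta z\in\kk_o$. By Lemma \ref{nonzero}(2), the vectors $(f_\beta z)^rv\in\ov V_{ik}^{*a}$ for $0\le r\le a$ are nonzero and are killed by the $e_l$ with $l\ne o$. Their weights have coordinate $a-r$ at $i$ and at $k$. Hence
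$$\dim M\ge w_N\sum_{r=0}^ab_i(a-r)b_k(a-r),$$
which implies \eqref{goal}. \qed

\subsection{Type $D_4$}
We prove Theorem \ref{counter}(3). Put $w_N=\dim W_N^{(1)}=\dim V(N\omega_1)$. By \cite{M},
$$L[1^N2\,3]\simeq V(N\omega_1+\omega_2+\omega_3)\oplus V(N\omega_1+\omega_3)$$
as a $\U_q(\g)$-module. Weyl's formula gives $\dim V(N\omega_1+\mu)\sim d_1(\mu)w_N$, so $\dim L[1^N2\,3]\sim(20+4)w_N$. As $d_1(\omega_4)=4$, Corollary \ref{asym} gives
$$\limsup\ \dim L[4\,1^N2\,3]/w_N\le96.$$

We bound the minimal affinizations $M$ from below by \eqref{cartan} and Lemma \ref{lower}, with $\kk=\kk_1$.

\emph{The pair $\{1,3\}$}, and by symmetry $\{1,4\}$. Here $\ov M$ surjects onto $\ov W^{(1)}_{N-1}*B$, where $B=\ov V_{13}*\ov V_2*\ov V_4$. By Lemma \ref{nonzero}(2), the vectors $v$ and $(f_{\alpha_1+\alpha_2+\alpha_3}z)v$ of $B$ are nonzero and are killed by $e_2,e_3,e_4$. They contribute $d_1(\omega_2+\omega_3+\omega_4)=64$ and $d_1(\omega_2+2\omega_4)=45$. So $\dim M\ge109\,w_{N-1}$.

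\emph{The pair $\{3,4\}$.} Here $\ov M$ surjects onto $\ov W^{(1)}_N*B$, where $B=\ov V_2*\ov V_{34}$. In the same way, $v$ and $(f_{\alpha_1+\alpha_2+\alpha_3+\alpha_4}z)v$ contribute $64$ and $d_1(2\omega_2)=20$. Both vectors lie in the $\g$-submodule $V(\omega_2)\otimes\ov V_{34}$ of $\ov V_2\otimes\ov V_{34}$.

Let $\theta$ be the highest root. Then $\ov V_2=V(\omega_2)\oplus\CC(f_\theta z)v$ and $f_\theta z\in\kk_1$. Modulo $V(\omega_2)\otimes\ov V_{34}$, the vector $(f_\theta z)(v\otimes v)$ contributes a further $d_1(\omega_3+\omega_4)=15$. So $\dim M\ge99\,w_N$. \qed

\subsection{Type $B$}
We prove Theorem \ref{typeb}. Let $\mathcal Y$ be the set of dominant monomials in the $Y_{i,q^s}$ with $s$ even for $i<n$ and $s$ odd for $i=n$. Any dominant monomial is a product of monomials from distinct translates of $\mathcal Y$, and its simple module is the corresponding tensor product \cite{FM,C2}. By (F1) and (F3), we can shift all the factors into $\mathcal Y$ while keeping the tensor product simple. So every affinization has the character of some $L(m)$ with $m\in\mathcal Y$.

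\subsubsection{A family of snake modules}
Let $\gamma=\varpi_{h_1}+\dots+\varpi_{h_M}$, where $1\le h_1\le\dots\le h_M\le2n-1$, and let $c$ of the $h_t$ be equal to $n$. Form a word from the $h_t<n$ in order, then $n^{2c+1}$, then the letters $2n-h_t$ for $h_t>n$ in order. Let $m_\gamma\in\mathcal Y$ be its monomial, with the first letter $n$ at position $1$. Its weight is $\gamma^\flat+\omega_n$.

\begin{lem}\label{snake}
We have $\chi(L(m_\gamma))=S\,\Sc_\gamma$.
\end{lem}

\begin{proof}
By \cite[Theorem 6.1]{MY}, the module attached to any word is special, and its character is a sum over non-overlapping paths. We recall the definitions.

A half-path with odd label $\ell$ starts at height $\ell+2n-1$. It makes $n-1$ steps $\mp2$ and a last step $\mp(1+\epsilon)$, where $\epsilon>0$ is small. Its $l$-th step has weight $x_l^{\pm1/2}$. It lies on one of two sides, according to $\ell$ modulo $4$.

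A path for $Y_{n,q^s}$ is a half-path with label $s$. A path for $Y_{i,q^s}$, $i<n$, is a pair of half-paths with labels $s\pm(2n-2i-1)$, such that the one with the larger label ends at the smaller height. Paths are non-overlapping if, at every step, the heights on each side increase strictly along the word, and the final heights on both sides together also increase strictly along the word.

For $m_\gamma$, the first side carries $M+1$ half-paths, with labels $\ell_0+4t$ for $0\le t\le M$. The second side carries $M$ half-paths, with labels $\ell_0+4t-2+4(h_t-n)$ for $1\le t\le M$. The final heights must alternate between the two sides.

Let $a_t$ be the number of steps of weight $x_l^{-1/2}$ in the $t$-th half-path of the first side. Let $h_t-b_t$ be the number of steps of weight $x_l^{1/2}$ in the $t$-th half-path of the second side. The condition on final heights becomes $a_{t-1}\le b_t\le a_t$. In other words, the partitions $\mu$ and $\kappa$ with column lengths $a_t$ and $b_t$ differ by a vertical strip.

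For fixed $\mu$ and $\kappa$, the conditions on each side are those of a semistandard tableau, of shape $\mu$ on the first side and $\gamma/\kappa$ on the second. By Pieri's rule, the character is
$$(x_1\cdots x_n)^{1/2}\sum_{\mu,\kappa}s_\mu(x^{-1})s_{\gamma/\kappa}(x)=S\sum_\kappa s_\kappa(x^{-1})s_{\gamma/\kappa}(x)=S\,\Sc_\gamma.$$
\end{proof}

\subsubsection{The limit $q\to\sqrt{-1}$}
Give $Y_{n,q^s}$ the sign $(-1)^{(s+1)/2}$. For $m\in\mathcal Y$, let $\nu(m)$ be the absolute value of the sum of the signs of its factors at the node $n$. Put $P=\frac12\sum\pm(s+1)$, the sum being taken over these factors with their signs.

If $\nu(m)=0$, with $k$ factors of each sign, we define a weight $\Lambda_m$ of $\s$ as follows. A factor $Y_{i,q^s}$ with $i<n$ contributes $1$ to $\Lambda_m(\mathsf h_i)$ if $s/2+1\equiv n-i$ modulo $2$. Otherwise it contributes $1$ to $\Lambda_m(\mathsf h_{\ov i})$. Finally,
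$$\Lambda_m(\mathsf h_n)=\tfrac12(k+P),\qquad\Lambda_m(\mathsf h_{\ov n})=\tfrac12(k-P).$$

\begin{prop}\label{limit}
Let $m\in\mathcal Y$ and $\nu=\nu(m)$.

(1) If $\nu=0$, then $V_\s(\Lambda_m)$ is finite dimensional and its restricted character is at most $\chi(L(m))$.

(2) If $\nu>0$, then $\chi(L(m))$ is $S^\nu$ times a sum of characters $\Sc_\gamma$.
\end{prop}

\begin{proof}
Put $\nu'=\max(\nu,1)$, $\mathcal A=\CC[[\tau]]$ and $t=\tau^{\nu'}$. An algebraic closure of the fraction field of $\mathcal A$ is isomorphic to $\CC$. By (F4) we may work over this field, with $q=\sqrt{-1}\,e^t$. A factor $Y_{n,a}$ of $m$ with position $s$ and sign $\pm$ then has $aq=\pm e^y$, where $y=(s+1)t$.

We add $\nu$ further factors $Y_{n,a}$ with $aq=\pm e^y$. They all have the minority sign, and $y$ runs over the $\sqrt2\,\zeta\tau$ with $\zeta^\nu=1$. These parameters lie in distinct nontrivial cosets of $q^\ZZ$. So the resulting simple module $L$ has character $S^\nu\chi(L(m))$. It has the same number $k$ of factors of each sign.

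\emph{Step 1: a lattice.} On $L$ define
$$X^+_{i,r}=\frac{q_i-q_i^{-1}}{2t}\,x^+_{i,r},\qquad X^-_{i,r}=x^-_{i,r},\qquad H_{i,r}=\frac{q-q^{-1}}{2t}\,h_{i,r}\quad(r\ne0).$$
Let $H_{i,0}$ act by $r_i\mu(\alpha_i^\vee)$ on the weight space $L_\mu$. This is an even integer. Hence $k_i=\sigma_ie^{tH_{i,0}}$, where $\sigma_i=(-1)^{H_{i,0}/2}$, and
$$\sum_{r\ge0}\phi^\pm_{i,\pm r}w^{\pm r}=\sigma_i\exp\Big(\pm tH_{i,0}\pm2t\sum_{r>0}H_{i,\pm r}w^{\pm r}\Big).$$
All the $B_{il}$ are even. So the Drinfeld relations for the following two brackets have coefficients in $\mathcal A$, and modulo $\tau$ they read
\begin{equation}\label{rel}
\begin{split}
[H_{i,r},X^\pm_{l,s}]&=\pm(-1)^{rB_{il}/2}B_{il}\,X^\pm_{l,r+s},\\
[X^+_{i,r},X^-_{l,s}]&=\delta_{il}\,\sigma_iH_{i,r+s}.
\end{split}
\end{equation}

For $r\neq0$, a factor $Y_{i,a}$ contributes $\big((aq_i)^r-(aq_i^{-1})^r\big)/(2rt)$ to the eigenvalue of $H_{i,r}$ on $v$. For $i<n$ and $a=q^s$, this lies in $\mathcal A$ and reduces to $2(-1)^{r(s/2+1)}$. For $i=n$, the sum $\sum\pm e^{ry}/(2rt)$ lies in $\mathcal A$ because the signs are balanced. It reduces to
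$$P_r=P+\vartheta\,r^{\nu-1},\qquad\vartheta=\pm\frac{(\sqrt2)^{\nu}}{2\,(\nu-1)!},$$
where the second term is omitted if $\nu=0$. Therefore the eigenvalue of $H_{n,r}$ lies in $\mathcal A$ and reduces to
\begin{equation}\label{hw}
(k+P_r)+(-1)^r(k-P_r).
\end{equation}
Both reduced formulas also hold for $r=0$.

It follows that the $\mathcal A$-span $L_{\mathcal A}$ of the vectors $X^-_{i_1,r_1}\cdots X^-_{i_l,r_l}v$ is stable under all the $X^\pm$ and $H$. Since $L$ is simple, finitely many monomials in the $X^+$ embed $L_\mu$ in a power of the highest weight line. They send $L_{\mathcal A}\cap L_\mu$ into a power of $\mathcal Av$. So $L_{\mathcal A}$ is a lattice, and $L_0=L_{\mathcal A}/\tau L_{\mathcal A}$ has the same character as $L$.

\emph{Step 2: the superalgebra.} Let $\pi_i$ act by $(-1)^{[\beta]_i}$ on vectors whose weight is the highest weight minus $\beta$. Put $\pi_0=1$ and $\pi_{n+1}=\pi_n$. Then $\sigma_i=c_i\pi_{i-1}\pi_{i+1}$ for some constants $c_i=\pm1$. On $L_0$ set
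$$E_{i,r}=c_i\pi_{i-1}X^+_{i,r},\qquad F_{i,r}=X^-_{i,r}\pi_{i+1},$$
and declare these operators odd exactly for $i=n$. The first relation in \eqref{rel} is unchanged. The second becomes the supercommutator relation $[E_{i,r},F_{l,s}]=\delta_{il}H_{i,r+s}$.

Let $\mathfrak a$ be the Lie superalgebra defined by these two relations and the commutativity of the $H_{i,r}$. Each composition factor of the $\mathfrak a$-module $L_0$ is a simple highest weight module, so it is determined by its highest weight.

Let $R=\CC[u]/(u^{\nu'})$ and $\xi_i=(-1)^{n-i}e^u$. The values $(\alpha'_a,\alpha'_b)$ show that
\begin{align*}
E_{i,r}&\mapsto2\big(\mathsf e_i\,\xi_i^r+\mathsf e_{\ov i}(-\xi_i)^r\big),\\
F_{i,r}&\mapsto\mathsf f_i\,\xi_i^r+\mathsf f_{\ov i}(-\xi_i)^r,\\
H_{i,r}&\mapsto2\big(\mathsf h_i\,\xi_i^r+\mathsf h_{\ov i}(-\xi_i)^r\big)
\end{align*}
defines a morphism $\mathfrak a\to\s\otimes R$. It is surjective, because the pairs $(\xi_i^r,(-\xi_i)^r)$ span $R\oplus R$. The operators $H_{i,0}$ induce the restriction of weights of Section \ref{super}.

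By Step 1, the highest weight of $L_0$ is the pullback of a highest weight $\Lambda$ of $\s\otimes R$. By \eqref{hw}, it satisfies $2\Lambda(\mathsf h_ne^{ru})=k+P_r$ and $2\Lambda(\mathsf h_{\ov n}e^{ru})=k-P_r$. If $\nu=0$, then $R=\CC$ and $\Lambda=\Lambda_m$. So $V_\s(\Lambda_m)$ is a composition factor of $L_0$, which proves (1).

\emph{Step 3: the other composition factors.} Let $A_{i,b}$ be the usual root monomials. The $l$-weights of $L$ are obtained from the highest one by multiplying by factors $A_{i,b}^{-1}$, where $b\in aq_lq^{2\ZZ}$ for some factor $Y_{l,a}$ of the highest monomial \cite{FM}. Thus $b\equiv\pm1$ modulo $\tau$. Such a factor changes the reduced eigenvalue of $H_{l,r}$ by $-b^r(-1)^{rB_{il}/2}B_{il}$. This means that
\begin{equation}\label{root}
A_{i,b}^{-1}\text{ subtracts }\alpha'_i\text{ if }b\equiv(-1)^{n-i},\text{ and subtracts }\alpha'_{\ov i}\text{ otherwise},
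\end{equation}
where roots are extended by zero to positive powers of $u$.

So every composition factor $V$ of $L_0$ is a simple $\s\otimes R$-module whose highest weight $\Lambda'$ differs from $\Lambda$ by an element of the root lattice. If $\nu=1$, then $\Lambda'(\mathsf h_n)$ is irrational. If $\nu\ge2$, then $\Lambda'(\mathsf h_nu^{\nu-1})\ne0$.

\emph{Step 4: these factors are induced.} Let $\nu\ge1$, and write $\s=\s_{-1}\oplus\s_0\oplus\s_1$ with $\s_0=gl_{2n}$. Choose a simple $\s_0\otimes R$-submodule $V_0$ of $V$ killed by $\s_1\otimes R$. Then $V$ is a quotient of the induced module $K=\bigwedge(\s_{-1}\otimes R)\otimes V_0$. We claim that $K$ is simple. For $\nu=1$ this is Kac's criterion \cite{Kac}, since $V$ is typical.

Let $\nu\ge2$. The nilpotent ideal $\s_0\otimes uR$ acts on $V_0$ by a character, which vanishes on $sl_{2n}\otimes uR$. The element $\mathsf h_nu^{\nu-1}$ is $\operatorname{ad}$-nilpotent, so it has a single eigenvalue on $V$. Hence the character is nonzero on it. Consequently, for $r+s=\nu-1$, the bracket induces on $V_0$ a nondegenerate scalar pairing between $\s_1u^r$ and $\s_{-1}u^s$.

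Grade $K$ by the total degree in $u$. An element of $\s_1u^r$ acts by the contraction given by this pairing, which has degree $r+1-\nu$, plus operators of higher degree. If a nonzero vector of positive exterior degree were killed by $\s_1\otimes R$, its lowest component would be killed by all contractions. This is impossible. So every nonzero submodule of $K$ meets $V_0$, and $K$ is simple.

Thus each composition factor of $L_0$ has restricted character $S^{2\nu}\Sc_\gamma$ for some $\gamma$. Since $\chi(L_0)=S^\nu\chi(L(m))$, this proves (2).
\end{proof}

\subsubsection{Proof of Theorem \ref{typeb}(1)}
Suppose first that $m$ has an ordered factorization into variables at long nodes and at most one string at the node $n$. By \eqref{cartan} and Theorem \ref{naoi}, $L(m)$ contains the minimal affinization as a $\U_q(\g)$-module. This covers the case $\lambda_n=0$, and it covers all the $m_\gamma$.

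Now let $\lambda_n$ be odd, so that $\nu(m)$ is odd. Recall that $S^2$ is a restricted character of $sl_{2n}$. By Proposition \ref{limit}(2), $\chi(L(m))$ is a sum of terms $S\,\Sc_\gamma$. By Lemma \ref{snake}, $L(m)$ is then isomorphic over $\U_q(\g)$ to a direct sum of modules $L(m_\gamma)$. One of them has highest weight $\lambda$. \qed

\subsubsection{Proof of Theorem \ref{typeb}(2)}
\emph{The lower bound.} If $\nu(m)>0$, then $\nu(m)$ is even. So $\chi(L(m))$ is a sum of terms $S^2\Sc_\gamma$, and it is at least $\chi_\Gamma$ for some $\Gamma$ with $\Gamma^\flat=\lambda$. If $\nu(m)=0$, we use Propositions \ref{limit}(1) and \ref{bl}. In both cases $\chi(L(m))\ge\chi_{\Gamma,p}$, where $\Gamma^\flat=\lambda$ and $1\le p\le2n$.

Replacing $\Gamma$ by its dual and $p$ by $\ov p$ does not change $\chi_{\Gamma,p}$. So we may assume $p\le n$. Let $p'\le n$ be the largest index with $\Gamma_{p'}=\Gamma_p$. If $\Gamma-\eta_J$ is dominant and $p'\notin J$, then $p\notin J$. Hence $\chi_{\Gamma,p}\ge\chi_{\Gamma,p'}$, and $(\Gamma,p')$ is admissible.

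\emph{The bound is attained.} Let $(\Gamma,p)$ be admissible and put $\gamma=\Gamma-\varpi_n$. Define
\begin{equation}\label{explicit}
m=Y_{n,q^e}\,m_\gamma,\qquad e=-1-4(n-p+\Gamma_p-\Gamma_n).
\end{equation}
We show that $\chi(L(m))=\chi_{\Gamma,p}$.

We have $\nu(m)=0$, $k=\Gamma_n-\Gamma_{n+1}$ and $P=(e+1)/2-k$. The long variables before the spin string of $m_\gamma$ contribute to the $\mathsf h_i$, and those after it contribute to the $\mathsf h_{\ov i}$. So $\Lambda=\Lambda_m$ restricts to $\Gamma$, and $\Lambda(\mathsf h_n)=(e+1)/4$. Therefore
$$(\Lambda+\rho,\beta_p)=(\Gamma_p-\Gamma_n)+(n-p)+\Lambda(\mathsf h_n)=0.$$

On the subdiagram $\{p,\dots,n\}$, the monomial $m$ is the monomial of a word beginning with $n\,p$. Consider
$$m'=m\prod_{i=p}^nA^{-1}_{i,q^{e+1+2(n-i)}}.$$
It occurs in $\chi_q(L(Y_{n,q^e})\otimes L(m_\gamma))$, by lowering the first factor along the path from $n$ to $p$. The only negative variable so obtained is cancelled by the second letter of the word. So $m'$ is dominant. No nonempty proper subproduct of these $A^{-1}$ gives a dominant monomial.

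The module of the word is special \cite[Theorem 6.1]{MY}, so $m'$ does not occur in $\chi_q(L(m))$ by \cite[Lemma 4.5]{H1}. It follows that both $L(m)$ and $L(m')$ are composition factors of the tensor product. By Lemma \ref{snake},
$$\chi(L(m))+\chi(L(m'))\le S^2\Sc_\gamma=\chi_\Gamma.$$

On the other hand $\nu(m')=0$, and $\Lambda_{m'}=\Lambda-\beta_p$ by \eqref{root}. Propositions \ref{limit}(1) and \ref{bl}(2) give
$$\chi(L(m))\ge\chi_{\Gamma,p},\qquad\chi(L(m'))\ge\chi_\Gamma-\chi_{\Gamma,p}.$$
So all three inequalities are equalities.

\emph{The dimension.} Modulo $(1,\dots,1)$ we have $\Gamma=\gamma+\frac12\sum_a\eta_a$. The polynomial $D$ vanishes at the non-dominant weights occurring in \eqref{chigp}. Hence, for $p\leq n$,
$$\chi_{\Gamma,p}(1)=\Big(e^{\partial_p/2}\prod_{a\ne p}2\cosh\tfrac{\partial_a}2\Big)D(\gamma).$$
As $D$ is a shifted Vandermonde determinant, it is killed by symmetric functions of the $\partial_a$ without constant term. So $\big(\prod_a2\cosh\frac{\partial_a}2\big)D=2^{2n}D$, and \eqref{dimform} follows. \qed

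\subsection{Type $B_2$}\label{btwo}
We finish the proof of Theorem \ref{main}. By Theorem \ref{typeb}(1), we may assume that $\lambda_2>0$ is even. Write
$$\gamma=\Gamma-\varpi_2=(a-1)\varpi_1+(b-1)\varpi_2+(c-1)\varpi_3.$$
Then $b=\lambda_2/2$ and $a+c=\lambda_1+2$ are fixed, and so is $\sigma=a+b+c\ge3$. The number $D(\gamma)=b\sigma\,ac\,(ac+b\sigma)/12$ is least for $a=1$. By \eqref{dimform}, $\chi_{\Gamma,p}(1)=8D(\gamma)F_p$, where
\begin{align*}
F_1&=1+\frac1{2a}+\frac1{2(a+b)}+\frac1{2\sigma}-\frac1{4a(a+b)\sigma},\\
F_2&=1-\frac1{2a}+\frac1{2b}+\frac1{2(b+c)}+\frac1{4ab(b+c)}.
\end{align*}

For $a=1$ and $p=2$, the monomial \eqref{explicit} is $[2^{\lambda_2}1^{\lambda_1}]$, which gives the minimal affinization. Its factor is
$$F^0=\frac12+\frac1{2b}+\frac1{2(\sigma-1)}+\frac1{4b(\sigma-1)}\le1+\frac3{4(\sigma-1)}.$$
For every $a$ we have $F_1\ge1+\frac1{\sigma-1}>F^0$. For $a\ge2$ we have $F_2\ge\frac34+\frac1{2b}+\frac1{2(\sigma-1)}>F^0$. So the minimal affinization is smallest. \qed

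\section{Applications and further possible developments}\label{last}

\subsection{Kirillov--Reshetikhin modules of type $B$}
For $\lambda=2k\omega_n$ the only admissible pair is $(k\varpi_n,n)$, and \eqref{explicit} is the monomial $[n^{2k}]$. Together with Theorem \ref{typeb}(1), this gives the following.

\begin{cor}
In type $B_n$, every affinization $L$ of $V(k\omega_i)$ satisfies $\chi(L)\ge\chi(W_k^{(i)})$.
\end{cor}

This cannot be improved to an inclusion of $\U_q(\g)$-modules. In type $B_2$ we have $W_2^{(2)}=V(2\omega_2)\oplus V(0)$, whereas $L(Y_{2,1}Y_{2,q^6})=V(2\omega_2)\oplus V(\omega_1)$.

\subsection{An example}
Take $\lambda=4\omega_2+2\omega_3$ in type $B_3$. The minimal affinization $L[3^2\,2^4]$ corresponds to the pair $(\varpi_3+4\varpi_4,3)$. The module $L[3\,2^4\,3]$ corresponds to $(4\varpi_2+\varpi_3,2)$. The expression in \eqref{dimform} gives the dimensions $48888$ and $48006$ quoted in the introduction.

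\subsection{Other types}
Outside types $A$ and $B$, we have shown that minimal affinizations need not be smallest, but we have not determined the least dimension. In our counterexamples some coordinates of $\lambda$ stay small while another one grows. It would be interesting to know whether, for fixed $\lambda$, a minimal affinization of $V(N\lambda)$ is smallest for all large $N$.

\end{document}
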